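\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ang}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finiteness for the $\pi$-domination of links]{Finiteness for the $\pi$-domination of links with applications to symmetric unions}
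\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boileau, Kitano, and Nozaki defined the $\pi$-domination of links through epimorphisms of $\pi$-orbifold groups, and proved that a small link $\pi$-dominates only finitely many links.
We prove that every knot has this finiteness property.
More generally, the $\pi$-orbifold group of a link $L$ surjects onto those of only finitely many links if and only if no sublink of $L$ has determinant zero.
In contrast, the Borromean rings have non-zero determinant and $\pi$-dominate infinitely many prime $3$-bridge links.
We also show that an arborescent link with non-zero determinant $\pi$-dominates only arborescent links.
As an application, the symmetric union presentations of any knot involve only finitely many partial knots.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
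\label{sec:intro}

The purpose of this paper is to decide when the $\pi$-orbifold group of a link surjects onto the $\pi$-orbifold groups of only finitely many links.
Links in $S^3$ and $3$-manifolds are counted up to homeomorphism.

The \emph{$\pi$-orbifold group} $G^\orb(L)$ of a link $L$ is obtained from the link group by killing the squares of the meridians \cite{BoZi89}.
Sending every meridian to the generator defines a homomorphism $\nu\colon G^\orb(L)\to\Z/2\Z$, whose kernel is the fundamental group of the $2$-fold branched cover $\Sigma_2(L)$.
Following Boileau, Kitano, and Nozaki \cite{BKN25}, we say that $L$ \emph{$\pi$-dominates} $L'$, and write $L\succeq L'$, if some epimorphism $G^\orb(L)\twoheadrightarrow G^\orb(L')$ commutes with the maps to $\Z/2\Z$.
Such an epimorphism restricts to an epimorphism $\pi_1(\Sigma_2(L))\twoheadrightarrow\pi_1(\Sigma_2(L'))$.

\subsection{Sublinks and finiteness}

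A link is \emph{small} if its exterior contains no essential surface which is closed or has meridional boundary.
By \cite[Theorem~1.10]{BKN25}, a small link $\pi$-dominates only finitely many links, whereas a link with determinant zero $\pi$-dominates all $2$-bridge links \cite[Proposition~5.5]{BKN25}.
It is asked in \cite[Question~1.9]{BKN25} whether finiteness holds for all links with non-zero determinant, and in particular for all knots.

Our main result is the following.
Here $D_\infty=\Z/2\Z\ast\Z/2\Z$, and a link counts as a sublink of itself.

\begin{theorem}\label{thm:main}
For a link $L\subset S^3$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every non-empty sublink of $L$ has non-zero determinant.
\item $G^\orb(L)$ does not surject onto $D_\infty$.
\item $G^\orb(L)$ surjects onto $G^\orb(L')$ for only finitely many links $L'$.
\end{enumerate}
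In particular, a link satisfying \textup{(1)} $\pi$-dominates only finitely many links.
\end{theorem}

Small links satisfy (2) by the proof of \cite[Corollary~5.7]{BKN25}, so Theorem~\ref{thm:main} contains the finiteness theorem of \cite{BKN25}.
Since the determinant of a knot is odd, we also obtain the next corollary.

\begin{corollary}\label{cor:knots}
Every knot $\pi$-dominates only finitely many links.
A $2$-component link $L$ $\pi$-dominates only finitely many links if and only if $\det L\neq0$.
\end{corollary}

For three components, the answer to \cite[Question~1.9]{BKN25} is negative, and Klein bottles are responsible for the failure.

\begin{theorem}\label{thm:klein}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The Borromean rings, which have determinant $16$, $\pi$-dominate the pretzel link $P(2,-2,n)$ for every $n\geq2$. These links are distinct, prime, and have three bridges.
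\item If $\det L\neq0$, then for all but finitely many links $L'$ with $L\succeq L'$, the manifold $\Sigma_2(L')$ contains an embedded Klein bottle. In particular, $L$ $\pi$-dominates only finitely many knots.
\end{enumerate}
\end{theorem}

Assertion (1) also answers \cite[Question~5.9]{BKN25}, which asks whether a link can $\pi$-dominate infinitely many prime links with at least three bridges.

\subsection{Epimorphisms onto $3$-manifold groups}

The finiteness statements above come from a theorem about arbitrary finitely generated groups.

\begin{theorem}\label{thm:manifolds}
Let $G$ be a finitely generated group with $b_1(G)=0$, and consider the closed orientable $3$-manifolds $M$ such that $G$ surjects onto $\pi_1(M)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Only finitely many of them contain no embedded Klein bottle.
\item If $G$ does not surject onto $D_\infty$, there are only finitely many of them.
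\end{enumerate}
\end{theorem}

Reid, Wang, and Zhou asked for finiteness of this kind when the Betti number is fixed \cite[Question~1.6(D)]{RWZ02}.
They obtained it for hyperbolic targets when $G$ is the group of a non-Haken hyperbolic manifold \cite[Theorem~3.6]{RWZ02}.
The closest earlier results are those of Agol and Liu \cite{AgLi12}, that a finitely generated group with $b_1=1$ surjects onto only finitely many knot groups, and of Liu \cite{Liu20}, that a closed orientable $3$-manifold maps with non-zero degree onto only finitely many irreducible non-geometric ones.
Neither applies here: the targets are closed, and the maps arising from symmetric unions have degree zero \cite[Section~2]{BKN26}.

Our proof borrows much from these works.
The volume estimate adapts an argument of Cooper \cite{Coo99}.
The use of relative cycles of bounded area goes back to White \cite{Whi01} and to \cite{AgLi12}, and our control of the gluing maps follows the plan of \cite{Liu20}, where the non-zero degree supplies the required cycles.
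The main new ingredient is Proposition~\ref{prop:onto}, which produces these cycles from the sole assumption $b_1(G)=0$.

\subsection{Arborescent links}

As in \cite{BKN25}, a link $L$ is \emph{arborescent} if $\Sigma_2(L)$ is a graph manifold, possibly reducible.
If $L$ is arborescent, $\det L\neq0$, and $L\succeq L'$, then each prime summand of $\Sigma_2(L')$ has at least one Seifert piece by \cite[Theorem~1.7]{BKN25}.
We show that all the pieces are Seifert fibered, which answers \cite[Question~1.8]{BKN25}.

\begin{theorem}\label{thm:arb}
If $L$ is an arborescent link with $\det L\neq0$ and $L\succeq L'$, then $L'$ is arborescent.
\end{theorem}

\subsection{Symmetric unions}

A knot $K$ with a symmetric union presentation $\pi$-dominates the associated partial knot.
This is a result of Eisermann, see \cite[Theorem~3.3]{Lam00} and \cite[Section~7.1]{BKN25}.
Hence Corollary~\ref{cor:knots} and Theorem~\ref{thm:arb} have the following immediate consequence.

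\begin{corollary}\label{cor:partial}
For any knot $K$, only finitely many knots occur as partial knots of symmetric union presentations of $K$.
If $K$ is arborescent, then so are all these partial knots.
\end{corollary}

This finiteness was known for $2$-bridge knots by work of Lamm and Tanaka, and for small knots; see \cite[Section~7.1]{BKN25}.
For even symmetric unions it follows from \cite{AgLi12}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}

We use the geometrization of $3$-manifolds freely; see \cite{AFW15} for background.

\subsection{Groups}

A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups surjects onto $\Z$.
Any homomorphism from a finitely generated group with $b_1=0$ to such a group is trivial.

\begin{theorem}[{\cite{How82}, \cite[Section~3]{BRW05}}]\label{thm:LI}
The fundamental group of a compact orientable irreducible $3$-manifold with a torus boundary component is locally indicable.
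\end{theorem}

Let $G^{(2)}$ denote the subgroup of $G$ generated by the squares, so that $G/G^{(2)}=H_1(G;\Z/2\Z)$.
An epimorphism $G\twoheadrightarrow G'$ maps $G^{(2)}$ onto $G'^{(2)}$.
For a manifold $M$, we write $M^{(2)}$ for the cover corresponding to $\pi_1(M)^{(2)}$.

\begin{lemma}\label{lem:squares}
If $G$ is finitely generated and surjects onto neither $\Z$ nor $D_\infty$, then $b_1(G^{(2)})=0$.
\end{lemma}

\begin{proof}
We have $H^1(G^{(2)};\Q)=\bigoplus_w H^1(G;\Q_w)$, where $w$ runs over $\Hom(G,\{\pm1\})$ and $G$ acts on $\Q_w=\Q$ through $w$.
A non-zero class in $H^1(G;\Q_w)$ defines an affine action of $G$ on $\Q$ without a global fixed point.
Its image is an infinite finitely generated subgroup of $\Q\rtimes\{\pm1\}$, and so is isomorphic to $\Z$ or $D_\infty$.
\end{proof}

\subsection{Admissible manifolds}

\begin{definition}
An irreducible rational homology $3$-sphere $M$ is \emph{admissible} if it has a possibly empty family $\mathcal T$ of disjoint incompressible tori such that
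\begin{enumerate}[label=(\roman*)]
\item each piece of $M$ cut along $\mathcal T$ is either hyperbolic of finite volume or Seifert fibered over an orientable hyperbolic $2$-orbifold;
\item the fibers of adjacent Seifert pieces are not isotopic on their common torus.
\end{enumerate}
A rational homology $3$-sphere is \emph{exceptional} if it is a lens space, $S^3$, or Seifert fibered over a sphere with cone points of orders $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, $(2,3,6)$, $(2,4,4)$, $(3,3,3)$, or $(2,2,2,2)$.
\end{definition}

\begin{lemma}\label{lem:admissible}
Let $M$ be a closed orientable irreducible $3$-manifold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $b_1(M)=0$ and $M$ contains no embedded Klein bottle, then $M$ is admissible or exceptional.
\item If $b_1(M^{(2)})=0$, then $M^{(2)}$ is admissible or exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A Seifert manifold contains a vertical Klein bottle if its base is non-orientable or has two cone points of order $2$.
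So no such piece occurs, and $M$ is not a torus bundle.
The assertion follows from geometrization.

(2) The hyperbolic case is clear.
If $M$ is Seifert fibered over $\mathcal B$, then $M^{(2)}$ is Seifert fibered over the cover of $\mathcal B$ corresponding to $\pi_1^\orb(\mathcal B)^{(2)}$.
This base is orientable, and hence is a sphere with cone points.
It is not $S^2(2,2,n)$ with $n\geq2$, because the squares in a finite subgroup of $O(3)$ generate a cyclic group, $A_4$, or $A_5$.
Thus $M^{(2)}$ is admissible or exceptional.
If $M$ is a Sol manifold, then $\pi_1(M)$ surjects onto $\Z$ or $D_\infty$, contrary to $b_1(M^{(2)})=0$.

In the remaining case, $M$ splits along tori and Klein bottles into hyperbolic pieces and Seifert pieces with hyperbolic bases.
This geometric decomposition lifts to that of $M^{(2)}$, see \cite[Section~1.9]{AFW15}.
The orientation character of a splitting Klein bottle is trivial on the boundary of its regular neighborhood.
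Likewise, the orientation character of the base of a Seifert piece is trivial on the boundary of the piece.
All these characters therefore extend to $\pi_1(M)$ and vanish on $\pi_1(M)^{(2)}$.
Hence $M^{(2)}$ is admissible.
\end{proof}

\subsection{Cusps and regions}\label{subsec:regions}

Let $M$ be admissible.
For a piece $J$, let $N_J$ be either $\Int J$ with its complete hyperbolic metric, or the interior of the base of $J$ with a complete hyperbolic metric of finite area.
Let $p_J\colon\Int J\to N_J$ be the identity or the Seifert projection, respectively.

By Shimizu's lemma, the cusps of $N_J$ have disjoint open neighborhoods $E\times(0,\infty)$ with metric $e^{-2u}g_E+du^2$, where $E$ is a flat torus with systole $1$ or a circle of length $1$.
We call $u$ the \emph{depth}, in $N_J$ and also in $J$.
Let $J_R$ be the compact manifold obtained from $\Int J$ by removing the points of depth greater than $R$.

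For a torus $T\subset\partial J$ and $\gamma\in H_1(T;\Z)$, let $\|\gamma\|_J$ be the Euclidean length of the image of $\gamma$ in $H_1(E;\R)$.
If $J$ is Seifert fibered with regular fiber $h$, then $\|\gamma\|_J=|\gamma\cdot h|$, where the dot is the intersection number.

\begin{definition}
A \emph{region} of $M$ is a submanifold of one of the following types.
\begin{enumerate}[label=(\alph*)]
\item A \emph{tube}: the preimage under $p_J$ of an embedded closed $u$-neighborhood of a simple closed geodesic (if $J$ is hyperbolic) or of a cone point (if $J$ is Seifert fibered).
\item For $T\in\mathcal T$ and $0<u<1$, the union $V_T\cong T\times[0,1]$ of $T$ with the points of depth at least $u$ in the two adjacent cusps.
\item For a Seifert piece $J$ with $\partial J\neq\emptyset$, the union $V_J\cong J$ of $J$ with the $V_T$ for $T\subset\partial J$.
\end{enumerate}
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%
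\section{A substitute for the non-zero degree}
\label{sec:onto}

In this section and the next, $Y$ is a finite connected simplicial $2$-complex with $t$ triangles and $b_1(Y)=0$.
We fix an admissible manifold $M$ and an epimorphism $\phi\colon\pi_1(Y)\twoheadrightarrow\pi_1(M)$.
Let $f\colon Y\to M$ be a piecewise smooth map inducing $\phi$.

\begin{lemma}\label{lem:meets}
The image $f(Y)$ meets every homotopically non-trivial knot in $M$.
\end{lemma}

\begin{proof}
Such a knot does not lie in a ball, so its exterior is irreducible.
If $f(Y)$ missed it, $\phi$ would factor through a locally indicable group by Theorem~\ref{thm:LI}, and would be trivial.
\end{proof}

\begin{proposition}\label{prop:onto}
Let $V\subset M$ be a region such that $f$ is transverse to $\partial V$.
Then
\[
f_\ast\colon H_2(f^{-1}(V),f^{-1}(\partial V);\Q)\to H_2(V,\partial V;\Q)
\]
is surjective.
\end{proposition}

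\begin{proof}
All coefficients are rational.
Let $X$ be a component of $M\setminus\Int V$ and put $X'=M\setminus\Int X$.
Since tori separate $M$, the boundary $T=\partial X$ is connected.
Both $X$ and $X'$ are irreducible, and $T$ is incompressible in $X$.
Indeed, for types (b) and (c) the torus $T$ is incompressible in $M$.
If $V$ is a tube, its core is homotopically non-trivial, and $X$ is not a solid torus because $\pi_1(M)$ is not cyclic.

\begin{claim}\label{claim:injective}
The map $f^\ast\colon H^1(X)\to H^1(f^{-1}(X))$ is injective.
\end{claim}

Assume the claim, and let $X_0=M\setminus\Int V$.
Then $f^\ast$ is injective on $H^1(X_0)$.
The coboundary $H^1(X_0)\to H^2(M,X_0)$ is an isomorphism since $M$ is a rational homology sphere.
The coboundary $H^1(f^{-1}(X_0))\to H^2(Y,f^{-1}(X_0))$ is injective since $H^1(Y)=0$.
Therefore $f^\ast$ is injective on $H^2(M,X_0)$.
The proposition follows by excision and by passing to dual spaces.
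\end{proof}

The proof of the claim uses the Mayer-Vietoris count familiar from amalgams of locally indicable groups over cyclic subgroups (cf.~\cite{How82}).

\begin{proof}[Proof of Claim~\ref{claim:injective}]
We have $H^1(X)\oplus H^1(X')\cong H^1(T)$, and each summand is one-dimensional.
Let $\psi$ generate $H^1(X)$.
Its kernel on $\pi_1(T)$ is generated by a slope $\lambda$, which is zero in $H_1(X)$ and non-zero in $H_1(X')$.
Hence $\ang{\lambda}$ injects into $\pi_1(X')$.
It also injects into $\pi_1(X)$, by incompressibility.

Suppose that $f^\ast\psi=0$.
Consider the graph $\Lambda$ with a vertex $v$ for each component $Y_v$ of $f^{-1}(X)$ or of $f^{-1}(X')$, and an edge $e$ for each component $Y_e$ of $f^{-1}(T)$.
Since $H^1(Y)=0$, the graph $\Lambda$ is a tree and the Mayer-Vietoris map
\[
\Phi\colon\bigoplus_v H^1(Y_v)\to\bigoplus_e H^1(Y_e)
\]
is injective.

Let $\Gamma_v$ be the image of $\pi_1(Y_v)$ in $\pi_1(X)$ or $\pi_1(X')$, and let $\Gamma_e$ be the image of $\pi_1(Y_e)$ in $\pi_1(T)$.
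Let $U_v\subset H^1(Y_v)$ and $U_e\subset H^1(Y_e)$ be the pullbacks of $\Hom(\Gamma_v,\Q)$ and $\Hom(\Gamma_e,\Q)$.
If $e$ is incident to $v$, restriction maps $U_v$ into $U_e$.
If $\Gamma_v\neq1$, then $U_v\neq0$ by Theorem~\ref{thm:LI}.
Since $f^\ast\psi=0$, we have $\Gamma_e\subset\ang{\lambda}$.
Thus $\dim U_e\leq1$, and if $\Gamma_e\neq1$, then $\Gamma_v\neq1$ at both ends of $e$.

As $\Lambda$ is a tree, the groups $\pi_1(Y_v)$ generate $\pi_1(Y)$, so $\Gamma_{v_0}\neq1$ for some $v_0$.
Let $\Lambda_0$ be the maximal subtree containing $v_0$ whose edges all satisfy $\Gamma_e\neq1$.
Then $\Phi$ maps $\bigoplus_{v\in\Lambda_0}U_v$ into $\bigoplus_{e\in\Lambda_0}U_e$.
The dimension of the first space is at least the number of vertices of $\Lambda_0$, and that of the second is at most the number of edges.
This contradicts the injectivity of $\Phi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
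\section{Relative cycles of bounded area}
\label{sec:area}

We now choose $f$ so that the classes given by Proposition~\ref{prop:onto} have area bounded in terms of $t$.
For a form $\omega$, we write $\|\omega\|$ for the supremum of its pointwise norm.

\subsection{Straightening}

Let $\tilde f\colon\widetilde Y\to\widetilde M$ denote a lift of $f$ to the universal covers.
Geodesic triangles are allowed to have ideal vertices.

\begin{lemma}\label{lem:straight}
There are integers $t_J\geq0$ with $\sum_J t_J=t$ such that, for every sufficiently large $R$, the map $f$ can be chosen with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The set $p_J(f(Y)\cap\Int J_R)$ lies in the union of the images in $N_J$ of $t_J$ geodesic triangles and finitely many geodesics.
\item If $\omega$ is a $2$-form on $N_J$ such that $p_J^\ast\omega$ is supported in $\Int J_R$, then $\int_Y|f^\ast p_J^\ast\omega|\leq\pi t_J\|\omega\|$.
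\item Let $V$ be a region with $\partial V\subset\bigcup_J\Int J_R$, and let $\widetilde V$ be a component of its preimage in $\widetilde M$. Then every edge of $\widetilde Y$ meets $\tilde f^{-1}(\widetilde V)$ in a connected, possibly empty, set.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the components of the preimage of $\mathcal T$ in $\widetilde M$ \emph{walls}, and the components of their complement \emph{chambers}.
They are the edges and vertices of a tree.
For a chamber $C$ over $J$, the map $p_J$ lifts to a diffeomorphism $p_C\colon C\to\HH^3$ or to a trivial line bundle $p_C\colon C\to\HH^2$.
The walls adjacent to $C$ correspond to the parabolic fixed points.
We construct $\tilde f$ equivariantly, one orbit of simplices at a time.

\smallskip
\noindent\emph{Vertices.}
Send the vertices of $\widetilde Y$ into chambers.
For a vertex $x$ and a chamber $C$, put $x_C=p_C(\tilde f(x))$ if $\tilde f(x)\in C$.
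Otherwise, let $x_C$ be the parabolic point of the wall of $C$ which separates $C$ from $\tilde f(x)$.
The vertices of a simplex lie in distinct orbits, so a generic choice ensures the following.
For an edge $xy$, we have $x_C\neq y_C$ exactly when $C$ lies on the path from $\tilde f(x)$ to $\tilde f(y)$ in the tree.
For a triangle $xyz$, the points $x_C,y_C,z_C$ span a non-degenerate geodesic triangle when $C$ is the \emph{median} chamber, common to the three paths.
Let $t_J$ be the number of triangles of $Y$ whose median chamber lies over $J$.

There are finitely many orbits of these geodesics and triangles.
Take $R>2$ so large that they reach depth $R$ only in the horoballs centered at their ideal vertices, and that each triangle meets such a horoball in a horocyclic sector.
We \emph{truncate} them by removing the parts of depth greater than $R$.
Let $W=M\setminus\bigcup_J\Int J_R$.
This is a regular neighborhood of $\mathcal T$, and its preimage has one contractible component around each wall.

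\smallskip
\noindent\emph{Edges.}
Divide an edge $xy$ into consecutive intervals, one for each chamber and each wall on the path from $\tilde f(x)$ to $\tilde f(y)$.
On the interval of a chamber $C$, let $\tilde f$ be a lift of the truncated geodesic from $x_C$ to $y_C$, traversed at constant speed.
On the interval of a wall, let $\tilde f$ be any connecting path in the corresponding component of the preimage of $W$.

\smallskip
\noindent\emph{Triangles.}
If a wall separates the image of one vertex of a triangle from those of the other two, it has an interval on two of the sides.
Join these intervals by a band.
The bands can be taken disjoint, and they cut the triangle into disks, one for each chamber on the three paths.

For a chamber $C$ other than the median one, the two sides of its disk which lie on edges project to the same truncated geodesic $\ell$.
We map the disk into the contractible set $p_C^{-1}(\ell)$, sending the arcs shared with bands into the fibers over the ends of $\ell$.
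For the median chamber, we map the disk so that $p_C\circ\tilde f$ is a piecewise smooth homeomorphism onto the truncated triangle.
Finally, the boundary of each band is mapped into one component of the preimage of $W$, and we extend $\tilde f$ over the band inside this component.

\smallskip
Property (1) is now clear.
The form $f^\ast p_J^\ast\omega$ vanishes outside the median disks, and a geodesic triangle has area at most $\pi$.
This gives (2).
For (3), note that the chambers and walls meeting $\widetilde V$ form a subtree, and that each component of the preimage of $W$ is contained in $\widetilde V$ or disjoint from it.
Moreover, for each chamber $C$, the set $\widetilde V\cap C$ is the preimage under $p_C$ of a convex set.
So the interval of $C$ on an edge meets $\tilde f^{-1}(\widetilde V)$ in a connected set, and successive such sets are joined by the intervals of the walls between them.
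\end{proof}

\subsection{Bounded coefficients}

The next lemma is a variant of the linear algebra used in \cite{Whi01, AgLi12}.

\begin{lemma}\label{lem:matrix}
Let $Q$ be a matrix with entries in $\{0,\pm1\}$.
Suppose that each column has at most three non-zero entries, and that at most $t$ columns have three.
Then the kernel of $Q$ over $\Q$ is spanned by integer vectors whose entries have absolute value at most $3^{t+2}$.
\end{lemma}

\begin{proof}
The kernel is spanned by its non-zero vectors of minimal support.
Let $x$ be one of them, with $s$ non-zero entries, and discard the other columns.
The remaining matrix has rank $s-1$.
Keep $s-1$ independent rows, and let $w_i$ be the number of non-zero entries in the $i$th one.
Since no entry of $x$ vanishes, we have $w_i\geq2$.
Moreover,
\[
\sum_i(w_i-2)\leq(2s+t)-2(s-1)=t+2.
\]
The rows with $w_i=2$ are equations $x_j=\pm x_k$, and each of them eliminates one unknown.
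There remain $m$ independent equations in $m+1$ unknowns, for some $m\geq0$, whose rows have $\ell^1$-norms at most the numbers $w_i\geq3$.
By Cramer's rule, $x$ is proportional to an integer vector with entries bounded by $\prod_{w_i\geq3}w_i\leq\prod_i3^{w_i-2}\leq3^{t+2}$.
\end{proof}

Put $A=3^{t+2}\pi t$.
Given a region $V$, we take $R>2$ so large that $\partial V\subset\bigcup_J\Int J_R$ and choose $f$ as in Lemma~\ref{lem:straight}.
By Sard's theorem, an arbitrarily small change of the parameter $u$ of $V$ makes $f$ transverse to $\partial V$.
We always make this change.

\begin{proposition}\label{prop:area}
The space $H_2(V,\partial V;\Q)$ is spanned by integral classes $z$ such that
\[
|\ang{p_J^\ast\omega,z}|\leq A\|\omega\|
\]
for every piece $J$ and every closed $2$-form $\omega$ on $N_J$ with $p_J^\ast\omega$ supported in $\Int V\cap\Int J_R$.
\end{proposition}

\begin{proof}
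Call the components of $\sigma\cap f^{-1}(V)$, for the triangles $\sigma$ of $Y$, \emph{faces}.
Call the components of $e\cap f^{-1}(V)$, for the edges $e$, \emph{segments}.
By transversality, faces are compact planar surfaces.
The space $H_2(f^{-1}(V),f^{-1}(\partial V);\Q)$ is the kernel of the signed incidence matrix $Q$, whose columns are indexed by the faces and whose rows are indexed by the segments.

A lift of a face is mapped into a single component $\widetilde V$.
By Lemma~\ref{lem:straight}(3), the face contains at most one segment of each side of its triangle.
A face meeting all three sides contains a tripod joining them, and no component of the complement of this tripod meets all three sides.
So each triangle contains at most one such face, and Lemma~\ref{lem:matrix} applies to $Q$.

By Proposition~\ref{prop:onto}, the space $H_2(V,\partial V;\Q)$ is therefore spanned by classes $z=f_\ast(\sum_F n_FF)$ with integers $|n_F|\leq3^{t+2}$.
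For such a class,
\[
|\ang{p_J^\ast\omega,z}|\leq3^{t+2}\int_Y|f^\ast p_J^\ast\omega|\leq A\|\omega\|
\]
by Lemma~\ref{lem:straight}(2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:manifolds} concerning $3$-manifold groups}
\label{sec:manifolds}

Most of this section is devoted to the following statement.

\begin{theorem}\label{thm:core}
A finitely generated group $H$ with $b_1(H)=0$ surjects onto the fundamental groups of only finitely many admissible or exceptional manifolds.
\end{theorem}

Finitely many relators of $H$ suffice to make the abelianization finite.
So $H$ is a quotient of $\pi_1(Y)$ for a complex $Y$ as in Section~\ref{sec:onto}.
We fix $Y$, and hence $t$ and $A$.

\subsection{Finiteness of the pieces}

\begin{lemma}\label{lem:pieces}
Let $M$ be an admissible manifold such that $\pi_1(Y)$ surjects onto $\pi_1(M)$.
Then $M$ has at most $t$ pieces.
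Its hyperbolic pieces and the bases of its Seifert pieces belong to a finite list depending only on $t$.
\end{lemma}

\begin{proof}
Let $f$ be as in Lemma~\ref{lem:straight}.
If $J$ is Seifert fibered, every regular fiber in $\Int J_R$ meets $f(Y)$ by Lemma~\ref{lem:meets}.
So $t_J$ geodesic triangles cover almost all of $p_J(J_R)$.
Letting $R\to\infty$, we get $\area(N_J)\leq\pi t_J$.

If $J$ is hyperbolic, cut $J_R$ along the triangles and geodesics of Lemma~\ref{lem:straight}(1).
This yields finitely many domains $U$ with piecewise smooth boundary.
By Lemma~\ref{lem:meets}, all loops in $U$ are trivial in $\pi_1(J)\subset\pi_1(M)$, so $U$ lifts isometrically to a bounded domain of $\HH^3$.
The gradient of a Busemann function has norm $1$ and divergence $2$, whence $2\vol(U)\leq\area(\partial U)$.
Summing over the domains, and counting both sides of each triangle, gives
\[
2\vol(J_R)\leq2\pi t_J+\area(\partial J_R).
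\]
Letting $R\to\infty$, we get $\vol(N_J)\leq\pi t_J$.
In both cases $t_J\geq1$, so there are at most $t$ pieces.

Next, suppose that a closed geodesic or a cone point in $N_J$ has an embedded neighborhood of radius $r>2$.
Let $V$ be the tube around it with a radius slightly less than $r$.
Let $(u,\theta)$ be the distance and angle coordinates around a lift of the geodesic or of the cone point.
Take a smooth function $0\leq\rho\leq2$ supported in $(r-2,r-1)$ with integral $1$.
The closed form $\omega=\rho(u)\,du\wedge d\theta$ descends to $N_J$ and satisfies $\|\omega\|\leq2/\sinh(r-2)$.
The integral of $p_J^\ast\omega$ over a meridian disk of $V$ is $\pm2\pi$.
Since this disk generates $H_2(V,\partial V;\Z)$, Proposition~\ref{prop:area} gives
\[
2\pi\leq 2A/\sinh(r-2).
\]
Thus $r$ is bounded in terms of $t$.

Very short geodesics and cone points of very large order have embedded neighborhoods of large radius, by the Margulis lemma (see \cite{BrMa82}).
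So the lengths of closed geodesics in the hyperbolic pieces are bounded below, and the orders of the cone points are bounded above.
By the J{\o}rgensen-Thurston theorem \cite[Chapter~5]{Thu80}, there are only finitely many hyperbolic $3$-manifolds with bounded volume and no closed geodesic shorter than a given constant.
For the bases, finiteness follows from the Gauss-Bonnet formula.
\end{proof}

\subsection{Finiteness of the gluings}

Let $M$ be as in Lemma~\ref{lem:pieces}, with $\mathcal T\neq\emptyset$.
Put $c=15A$.
If $T\in\mathcal T$ lies between $J$ and $J'$, we call $\gamma\in H_1(T;\Z)$ \emph{short} if $\|\gamma\|_J\leq c$ and $\|\gamma\|_{J'}\leq c$.

\begin{lemma}\label{lem:short}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each $T\in\mathcal T$, there are two linearly independent short classes in $H_1(T;\Z)$.
\item For each Seifert piece $J$, there is a class in $H_2(J,\partial J;\Z)$ which has non-zero intersection with the fiber and whose boundary is short on every torus of $\partial J$.
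\item Short classes $\alpha,\gamma\in H_1(T;\Z)$ satisfy $|\alpha\cdot\gamma|\leq2c^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be $V_T$, or $V_J$ with $T\subset\partial J$.
Let $z$ be one of the classes of Proposition~\ref{prop:area}, and let $\gamma\in H_1(T;\Z)$ be its intersection with $T$.
In either of the two cusps adjacent to $T$, consider $\omega=\rho(u)\,du\wedge\xi$.
Here $\xi$ is a parallel $1$-form of norm $1$ on $E$, and $0\leq\rho\leq2$ is supported in $(1,2)$ with integral $1$.
Then $\|\omega\|\leq2e^2<15$, and the pullback of $\omega$ evaluates on $z$ as $\pm\xi(\gamma)$.
Since $\xi$ is arbitrary, $\gamma$ is short.

For $V=V_T$, the map $z\mapsto\gamma$ is an isomorphism, which proves (1).
The base of a Seifert piece $J$ is orientable and has boundary, so the fiber is non-zero in $H_1(J;\Q)$.
By duality, one of the spanning classes for $V_J$ has non-zero intersection with it.
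This proves (2).

If one side of $T$ is hyperbolic, (3) holds because a flat torus with systole $1$ has area at least $\sqrt3/2$.
Otherwise, the two fibers $h,h'$ satisfy $|h\cdot h'|\geq1$, and (3) follows from the identity
\[
(\alpha\cdot\gamma)(h\cdot h')=(\alpha\cdot h)(\gamma\cdot h')-(\alpha\cdot h')(\gamma\cdot h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $M$ be admissible or exceptional, with $\pi_1(M)$ a quotient of $H$.
In what follows, ``bounded'' means bounded in terms of $Y$.
The order of $H_1(M;\Z)$ is bounded, which leaves finitely many lens spaces.
If $M$ is Seifert fibered over $S^2(\alpha_1,\dots,\alpha_r)$ with Euler number $e_0$, this order equals $|e_0|\prod_i\alpha_i$.
So each base supports only finitely many such $M$.
Together with Lemma~\ref{lem:pieces}, this settles the exceptional manifolds and the case $\mathcal T=\emptyset$.

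Assume that $\mathcal T\neq\emptyset$.
Over a given base with boundary there are only finitely many orientable Seifert manifolds.
By Lemma~\ref{lem:pieces}, $M$ is thus assembled from at most $t$ pieces taken from a finite list of models.
Fix a basis of the first homology of each boundary torus of each model.
For a Seifert model with boundary tori $T_1,\dots,T_n$, take bases $(s_i,h)$, where $h$ is the fiber and the $s_i$ bound a section away from the exceptional fibers.

\begin{claim}\label{claim:bounded}
Each piece $J$ can be identified with its model so that all short classes on $\partial J$ have bounded coordinates.
\end{claim}

Assume the claim.
By Lemma~\ref{lem:short}(1), the gluing map along each $T\in\mathcal T$ sends two independent vectors with bounded coordinates to two vectors with bounded coordinates.
This leaves finitely many possibilities for its action on homology, and hence for its isotopy class.
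So there are only finitely many possibilities for $M$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:bounded}]
If $J$ is hyperbolic, any isometry with the model works, since $\|\cdot\|_J$ is a norm.

Let $J$ be Seifert fibered, and start with any fiber-preserving identification.
In $H_1(J;\Q)$, the relations among $s_1,\dots,s_n,h$ are the multiples of $\sum_is_i=\varepsilon h$, where $\varepsilon\in\Q$ depends only on the model.
Hence the class of Lemma~\ref{lem:short}(2) has boundary components
\[
\gamma_i=ds_i+m_ih,\qquad d\neq0,\qquad\sum_im_i=-d\varepsilon.
\]
Moreover, $|d|=\|\gamma_i\|_J\leq c$.
A Dehn twist along a vertical annulus from $T_1$ to $T_i$ changes $(m_1,m_i)$ by $\pm(d,-d)$ and leaves the other $m_j$ unchanged.
After composing the identification with such twists, we may assume that $0\leq m_i<|d|$ for $i\geq2$.
Then $m_1$ is bounded as well.

Now let $\alpha=xs_i+yh$ be a short class on $T_i$.
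We have $|x|=\|\alpha\|_J\leq c$, and $|xm_i-yd|=|\alpha\cdot\gamma_i|\leq2c^2$ by Lemma~\ref{lem:short}(3).
Therefore $y$ is bounded.
\end{proof}

\subsection{Connected sums and covers}

We use \cite[Corollary~1.3]{Liu20}: for each $d\neq0$, a closed orientable $3$-manifold maps with degree $\pm d$ onto only finitely many closed orientable $3$-manifolds.
This result is not needed in the case of knots, where the covers below are trivial.

\begin{proposition}\label{prop:covers}
Let $H$ be a finitely generated group with $b_1(H)=0$, and let $n\geq1$.
There are only finitely many closed orientable $3$-manifolds $M$ such that $|H_1(M;\Z/2\Z)|\leq n$ and $H$ surjects onto $\pi_1(M)^{(2)}$.
\end{proposition}

\begin{proof}
The rank of $\pi_1(M)$ is at most the rank of $H$ plus $n$.
By Grushko's theorem, the number of prime summands of $M$ is bounded.
The group of each summand is a quotient of $\pi_1(M)$, so each summand satisfies the same hypotheses.
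We may therefore assume that $M$ is prime.
It is then irreducible, since $b_1(M^{(2)})=0$.
By Lemma~\ref{lem:admissible}(2) and Theorem~\ref{thm:core}, there are only finitely many possibilities for $M^{(2)}$.
The covering $M^{(2)}\to M$ has degree at most $n$, and Liu's result applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}]
(1) As above, the number of prime summands of $M$ is bounded.
Each of them is an irreducible rational homology sphere without Klein bottles, whose group is a quotient of $G$.
We conclude by Lemma~\ref{lem:admissible}(1) and Theorem~\ref{thm:core}.

(2) By Lemma~\ref{lem:squares}, we can apply Proposition~\ref{prop:covers} to $H=G^{(2)}$ and $n=[G:G^{(2)}]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:klein} concerning finiteness}
\label{sec:links}

\subsection{From manifolds to links}

The next lemma is a combination of known results.

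\begin{lemma}\label{lem:branched}
A rational homology $3$-sphere $M$ is the $2$-fold branched cover of only finitely many links.
\end{lemma}

\begin{proof}
Let $M=\Sigma_2(L')$.
The link $L'$ is not split, and its prime factors correspond to the prime summands of $M$ (see \cite[Lemma~3.1]{BKN25}).
Given links have only finitely many connected sums, so we may assume that $L'$ is prime and $M$ is irreducible.
There are finitely many $2$-bridge links with a given determinant.
A prime link with at least three bridges is determined by its $\pi$-orbifold group, by \cite{BoZi89} and the orbifold theorem \cite{BoPo01} (see \cite[Section~1.1]{BKN25}).
It therefore suffices to show that $\Gamma=\pi_1(M)$ has index $2$ in only finitely many groups, up to isomorphism.

This is clear if $\Gamma$ is finite.
In general, the center $Z$ of $\Gamma$ is finitely generated, so $H^2(\Z/2\Z;Z)$ is finite for any action.
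Each homomorphism $\Z/2\Z\to\Out(\Gamma)$ thus comes from only finitely many extensions, and conjugate homomorphisms give isomorphic groups.
It remains to see that $\Out(\Gamma)$ has finitely many conjugacy classes of involutions.

If $M$ is not Haken and $\Gamma$ is infinite, then $M$ is hyperbolic or Seifert fibered over a sphere with three cone points, and $\Out(\Gamma)$ is finite.
If $M$ is Haken, then $\Out(\Gamma)$ is its mapping class group, which has a finite index subgroup with a finite classifying space by McCullough \cite{McC91}.
Such a group has only finitely many conjugacy classes of subgroups of prime power order \cite[IX.13.2]{Bro82}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(2).
An epimorphism $G^\orb(L)\twoheadrightarrow D_\infty$ sends each meridian to a reflection or to the identity.
Let $L_1$ be the non-empty sublink formed by the components whose meridians go to reflections.
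The epimorphism factors through $G^\orb(L_1)$ and maps $\pi_1(\Sigma_2(L_1))$ onto the infinite cyclic group of translations.
Hence $\det L_1=0$.

(3)$\Rightarrow$(1).
For a sublink $L_1$, the group $G^\orb(L)$ surjects onto $G^\orb(L_1)$.
If $\det L_1=0$, then $L_1$ $\pi$-dominates every $2$-bridge link by \cite[Proposition~5.5]{BKN25}, so (3) fails.

(2)$\Rightarrow$(3).
The group $G=G^\orb(L)$ has finite abelianization, so $H=G^{(2)}$ satisfies $b_1(H)=0$ by Lemma~\ref{lem:squares}.
Suppose that $G$ surjects onto $G'=G^\orb(L')$, and put $M=\Sigma_2(L')$.
The covering involution acts as $-1$ on $H_1(M;\Z)$, and $G'$ is a semidirect product $\pi_1(M)\rtimes\Z/2\Z$.
Therefore
\[
G'/\pi_1(M)^{(2)}\cong H_1(M;\Z/2\Z)\times\Z/2\Z,
\]
which shows that $G'^{(2)}=\pi_1(M)^{(2)}$.
It follows that $H$ surjects onto $\pi_1(M)^{(2)}$ and that $|H_1(M;\Z/2\Z)|\leq[G:H]$.
By Proposition~\ref{prop:covers}, there are only finitely many possibilities for $M$, and they are all rational homology spheres.
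Lemma~\ref{lem:branched} completes the proof.
\end{proof}

\subsection{The Borromean rings}

\begin{proof}[Proof of Theorem~\ref{thm:klein}]
(1) Let $B$ be the Borromean rings and $P_n=P(2,-2,n)$.
The standard diagrams give the presentations
\begin{align*}
G^\orb(B)&=\ang{a,b,c\mid a^2,\ b^2,\ c^2,\ [a,(bc)^2],\ [b,(ca)^2],\ [c,(ab)^2]},\\
G^\orb(P_n)&=\ang{a,b,c\mid a^2=b^2=c^2=1,\ (ab)^2=(bc)^{-2}=(ca)^n},
\end{align*}
in which $a,b,c$ are meridians.
We check that the relations of the first group hold in the second.

In $G^\orb(P_n)$, the equality $(ab)^2=(cb)^2$ gives $aba=cbc$, so $b$ commutes with $ca$.
Let $h=(ab)^2=(bc)^{-2}=(ca)^n$.
Each of $a,b,c$ conjugates $h$ to $h^{-1}$, and $b$ also commutes with $h$.
Hence $h^2=1$ and $h$ is central.
Thus $(ab)^2$ and $(bc)^2$ are central, and $b$ commutes with $(ca)^2$.
The identity on generators therefore defines an epimorphism compatible with $\nu$, and $B\succeq P_n$.

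For $n\geq2$, the cover $\Sigma_2(P_n)$ is a prism manifold with base $S^2(2,2,n)$, whose fundamental group is non-cyclic of order $4n$.
So the pretzel links $P_n$ are distinct, prime, and have three bridges.

(2) Apply Theorem~\ref{thm:manifolds}(1) to $G=\pi_1(\Sigma_2(L))$, and then Lemma~\ref{lem:branched}.
If $L'$ is a knot, then $\Sigma_2(L')$ is a $\Z/2\Z$-homology sphere and contains no closed one-sided surface.
\end{proof}

\begin{remark}
All the links $P_n$ have determinant $4$, so the first homology of a prism manifold does not bound the order of its third exceptional fiber.
Consequently, \cite[Claim~5.13]{BKN25} does not hold for all links with non-zero determinant, as stated there.
The finiteness theorem for small links is not affected, since it follows from Theorem~\ref{thm:main}.
\end{remark}

Theorem~\ref{thm:main} is an exact criterion for arbitrary epimorphisms.
For the relation $\succeq$, it does not decide the case where $\det L\neq0$ and a proper sublink has determinant zero.
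Both behaviors occur in this case.
The Borromean rings $\pi$-dominate infinitely many links.
The connected sum of two Hopf links does not, by Lemma~\ref{lem:branched}: its $2$-fold branched cover has group $D_\infty$, and no non-cyclic finite dihedral group acts freely on $S^3$.
We leave the following open.

\begin{question}
Suppose that $\det L\neq0$ and that $L$ $\pi$-dominates infinitely many links.
Does $L$ $\pi$-dominate $P(2,-2,n)$ for infinitely many $n$?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:arb} concerning arborescent links}
\label{sec:arb}

Let $N$ be a closed orientable irreducible $3$-manifold with at least one hyperbolic JSJ piece.
Its fundamental group is torsion-free.

\begin{theorem}\label{thm:graph}
If $M$ is a graph manifold and a rational homology sphere, then every homomorphism $\phi\colon\pi_1(M)\to\pi_1(N)$ is trivial.
\end{theorem}

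When all the pieces of $N$ are hyperbolic, this follows from \cite[Theorem~4.7]{BKN25}, from which we take the idea of an induction by Dehn fillings.
The next lemma replaces the assumption made there that centralizers are abelian.

\begin{lemma}\label{lem:centralizers}
Let $g_1,\dots,g_k$ be non-trivial elements of $\pi_1(N)$.
Suppose that the graph obtained by joining the commuting pairs is connected.
Then the centralizers of the $g_i$ lie in a common locally indicable subgroup.
\end{lemma}

\begin{proof}
Thicken the JSJ tori and remove the interiors of the hyperbolic pieces from $N$.
The remaining components are irreducible with non-empty incompressible torus boundary, so their groups are locally indicable by Theorem~\ref{thm:LI}.
These components and the hyperbolic pieces give a bipartite splitting of $\pi_1(N)$.
In its Bass-Serre tree, call the vertices which do not correspond to hyperbolic pieces \emph{graph vertices}.

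Distinct edges at a hyperbolic vertex have stabilizers with trivial intersection, since they correspond to distinct parabolic points.
Hence a non-trivial element fixes at most one graph vertex, and if it fixes one, so does its centralizer.
By connectedness, if some $g_i$ fixes a graph vertex, then all the centralizers fix this vertex, and we are done.

Otherwise, no $g_i$ is conjugate into a Seifert piece or a JSJ torus.
Then each $g_i$ has an infinite cyclic centralizer, by \cite[Theorem~VI.1.6]{JaSh79} (see also \cite[Section~2.5]{AFW15}).
Commuting elements with abelian centralizers have the same centralizer, so all these cyclic groups coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We may assume that $M$ is prime.
Then $M$ can be cut along tori, possibly compressible, into solid tori and \emph{nodes} $P\times S^1$, where $P$ is a planar surface with at least two boundary components.
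Indeed, the bases of the Seifert pieces have no handles since $b_1(M)=0$.
The part lying over a M\"obius band can be refibered over a disk with two cone points, and one then removes neighborhoods of fibers.

We prove the theorem for all rational homology spheres having such a decomposition, by induction on the number of nodes.
The dual graph is a tree, and the solid tori are leaves.
If there is no node, then $\pi_1(M)$ is finite and $\phi$ is trivial.
Otherwise, we distinguish two cases.

\smallskip
(I) Suppose that $\phi$ kills the fiber of no node.
The group $\pi_1(M)$ is generated by the groups of the nodes.
Each of them centralizes its fiber, and the fibers of adjacent nodes commute.
By Lemma~\ref{lem:centralizers}, the image of $\phi$ lies in a locally indicable group.
It is trivial because $b_1(M)=0$.

\smallskip
(II) Suppose that $\phi$ kills the fiber $h$ of a node $S=P\times S^1$.
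Let $X_1,\dots,X_n$ be the components of $M\setminus\Int S$.
Each $X_i$ is a rational homology solid torus, and its Dehn fillings have fewer nodes than $M$.
The class of $h$ vanishes in $H_1(X_i;\Q)$ for at most one $i$, since otherwise the Mayer-Vietoris sequence would give $H_2(M;\Q)\neq0$.
So we may assume that the filling $X_i(h)$ is a rational homology sphere for all $i\geq2$.

The restriction of $\phi$ to $\pi_1(X_i)$ factors through $\pi_1(X_i(h))$, and is trivial for $i\geq2$ by induction.
The group $\pi_1(S)$ is generated by $h$ and by the boundary curves of $P$ lying on $\partial X_2,\dots,\partial X_n$.
Hence $\phi$ kills $\pi_1(S)$, and in particular $\pi_1(\partial X_1)$.
The restriction of $\phi$ to $\pi_1(X_1)$ then factors through every Dehn filling of $X_1$.
Choosing a filling which is a rational homology sphere, we see by induction that this restriction is trivial too.
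Therefore $\phi$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
The manifold $\Sigma_2(L)$ is a graph manifold and a rational homology sphere.
Its group surjects onto that of each prime summand of $\Sigma_2(L')$, and these summands are irreducible since $b_1(\Sigma_2(L'))=0$.
By Theorem~\ref{thm:graph}, none of them has a hyperbolic piece.
Thus $\Sigma_2(L')$ is a graph manifold.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
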